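# Hecke symmetries at roots of unity: Koszulness without a source condition

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a field $\Bbbk$, a nonzero $q\in\Bbbk$ and a finite dimensional vector space $V$. A solution $R\in\operatorname{End}(V\otimes V)$ of the braid equation is a *Hecke symmetry* with parameter $q$ if $(R+1)(R-q)=0$. It makes each $V^{\otimes n}$ a module over the Hecke algebra $\mathcal H_n$ of type $A_{n-1}$. It also defines quadratic algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$, generated by $V$ with relation spaces $\operatorname{Im}(R-q)$ and $\operatorname{Ker}(R-q)$. A second symmetry $R'$ on $V'$ with the same parameter gives algebras $A(R',R)$ and $E(R',R)$. They are generated by $V'^*\otimes V$, and their relation spaces are the image and the kernel of $1\otimes R-R'^*\otimes1$.

When all $\mathcal H_n$ are semisimple, these algebras are Koszul by the work of Gurevich [8] and Phùng Hồ Hai [10]. At roots of unity Skryabin [18] proved Koszulness under the following hypothesis.

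**The 1-dimensional source condition.** *Every indecomposable summand of every $V^{\otimes n}$ is a summand of a module induced from a 1-dimensional representation of a parabolic subalgebra.*

The *trivial source condition* allows only trivial representations, and he used it to prove Gorensteinness. He also gave a non-Koszul example with $q$ of order 4, and asked whether closed Hecke symmetries always satisfy the 1-dimensional source condition. In later papers he determined the Hilbert series under this condition [19], and proved the Frobenius property of $\Lambda(V,R)$ without any source condition [20]. As far as we know, Koszulness and Gorensteinness have remained conditional. We show that in characteristic 0 the hypothesis is almost always automatic.

**Theorem 6.1.** *Let $\operatorname{char}\Bbbk=0$, and suppose that $q$ is not a primitive 4th or 6th root of unity. Then every Hecke symmetry with parameter $q$ satisfies the 1-dimensional source condition.*

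**Corollary 6.2.** *For such $\Bbbk$ and $q$, the algebras $\mathbb S(V,R)$, $\Lambda(V,R)$, $A(R',R)$, $E(R',R)$ are always Koszul, and*
$$h_{\mathbb S(V,R)}(t)\,h_{\Lambda(V,R)}(-t)=h_{A(R',R)}(t)\,h_{E(R',R)}(-t)=1.$$
*If $\dim E_n(R',R)=1$ and $E_{n+1}(R',R)=0$ for some $n>0$, then $E(R',R)$ is Frobenius and $A(R',R)$ is Gorenstein of global dimension $n$. The same holds with $\Lambda(V,R)$ and $\mathbb S(V,R)$ in place of $E(R',R)$ and $A(R',R)$.*

The restriction on $q$ is optimal, since non-Koszul examples exist for both excluded orders (Example 7.1). For these orders Skryabin's sufficient condition turns out to be necessary.

**Theorem 6.3.** *Let $\operatorname{char}\Bbbk=0$, and let $q$ have order 4 or 6. The following are equivalent: the 1-dimensional source condition; Koszulness of $\mathbb S(V,R)$; Koszulness of $\Lambda(V,R)$; the relation $h_{\mathbb S(V,R)}(t)\,h_{\Lambda(V,R)}(-t)=1$.*

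Both theorems come from Theorem 5.2, which describes all the modules $V^{\otimes n}$ up to isomorphism when $q$ has finite order $e\ge3$. Skryabin's question itself has a negative answer.

**Theorem 7.2.** *Over every field of positive characteristic there is a closed Hecke symmetry on a 2-dimensional space that violates the 1-dimensional source condition.*

Two problems are not settled here: Koszulness in positive characteristic, and whether a closed symmetry in characteristic 0 can violate the source condition when $q$ has order 4 or 6.

The proof counts the projective summands of $V^{\otimes n}$. They occur for only finitely many $n$. An identity relates their multiplicities to the nonprojective summands of $V^{\otimes e}$, and positivity then forces the latter to be simple. Galois conjugation excludes those of dimension greater than 1.

Several ingredients are borrowed. We rely on Du's theorem on vertices [5] and on Wenzl's representations [23]. The multiplicity spaces of section 3 adapt the Brauer construction of modular representation theory and the Frobenius functor of Ostrik [16] and Etingof–Ostrik [6]. The use of total positivity follows Hai [9] and Davydov [3]. The orders 4 and 6 were singled out earlier, by rationality arguments, for *unitary* R-matrices; see Rowell–Wang [17] and Lechner [13]. Unitarity makes the tensor powers semisimple, and we do not assume it.

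## 1. Hecke algebra preliminaries

In sections 1–5 the ground field is $\mathbb C$, and
$$e\ge3,\qquad \zeta=\exp(\pi i/e),\qquad q=\zeta^2.$$
Modules are finite dimensional. The generators of $\mathcal H_n$ satisfy $(T_i-q)(T_i+1)=0$. A composition $\mu$ gives a Young subgroup $\mathfrak S_\mu$ and a parabolic subalgebra $\mathcal H_\mu$. We write $M\boxtimes N$ for an outer tensor product and $M\circ N$ for the module induced from it. The symbol $\circ$ is used for maps in the same sense, never for composition. The Specht module $S^\lambda$ has dimension $f^\lambda$. Schur functions and power sums are denoted by $s_\lambda$ and $p_j$. Put
$$J_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1},\qquad \Theta_n=J_1\cdots J_n.$$
The element $\Theta_n$ is the full twist.

We use the following standard facts freely [4, 14]. The algebra $\mathcal H_n$ is symmetric, and it is semisimple for $n<e$. Induction is left and right adjoint to restriction, the Mackey formula holds, and $M\circ N\cong N\circ M$. Blocks correspond to $e$-cores, and the simple projective modules are the $S^\lambda$ with $\lambda$ an $e$-core.

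For $0\le a\le e$ put
$$y_a=(\zeta^{a-1},\zeta^{a-3},\dots,\zeta^{1-a}),\qquad \Pi_a(t)=\prod_{z\in y_a}(1+zt).$$
Comparison of zeros gives
$$\Pi_{e-a}(t)\,\Pi_a(-t)=1+(-1)^at^e.\tag{1}$$
We need four further results.

**(A)** (Du [5, Th. 3.1]; see also [15].) Let $n=ek+r$ with $0\le r<e$. Every $\mathcal H_n$-module is a summand of the module induced from its restriction to $\mathcal H_{(e^k,1^r)}$. This also holds for $e=2$.

**(B)** ([2, 12].) Let $K$ be the complexified Grothendieck group of projective modules over all $\mathcal H_n$. It is a Hopf algebra under induction and restriction. The map $\operatorname{ch}P=\sum_\lambda\dim\operatorname{Hom}(P,S^\lambda)\,s_\lambda$ identifies $K$ with the Hopf subalgebra $\mathbb C[p_j\mid e\nmid j]$ of the symmetric functions.

**(C)** ([21].) The algebra $\mathcal H_e$ has exactly one nonsimple block, formed by the hooks. Its simple modules are $D_1,\dots,D_{e-1}$, where $D_a$ restricts to $S^{(e-a,1^{a-1})}$ on $\mathcal H_{e-1}$. One has $\operatorname{Ext}^1(D_a,D_b)=0$ unless $|a-b|=1$. The module $D_1$ is trivial and $D_{e-1}$ is alternating.

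**(D)** (Wenzl [23].) For $0<a<e$ let $\mathcal P_a$ be the set of partitions with at most $a$ rows and $\lambda_1-\lambda_a\le e-a$. For each $\lambda\in\mathcal P_a$ there is a simple module $L_a^\lambda$ in the block of $S^\lambda$. It has a basis indexed by the paths from $\varnothing$ to $\lambda$ in $\mathcal P_a$, with the usual branching rule. These modules are unitarizable, so their restrictions to parabolic subalgebras are semisimple. We have $s_\lambda(y_a)>0$ for $\lambda\in\mathcal P_a$. On $\mathcal H_n$ there is a trace
$$\operatorname{tr}_a=\sum_{\lambda\vdash n}s_\lambda(y_a)\operatorname{Tr}_{S^\lambda}=\sum_{\lambda\in\mathcal P_a,\ |\lambda|=n}s_\lambda(y_a)\operatorname{Tr}_{L_a^\lambda}.$$
These traces are multiplicative on $\mathcal H_m\otimes\mathcal H_n$, and $\operatorname{tr}_a(xT_n^{\pm1})=\zeta^{\pm(a+1)}\operatorname{tr}_a(x)$ for $x\in\mathcal H_n$. (For $e=3$ all the $L_a^\lambda$ are 1-dimensional.)

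The contents of a hook of size $e$ run through all residues modulo $e$. Hence $\Theta_e$ acts as the identity on each $D_a$. Evaluating $\operatorname{tr}_a$ at idempotents, we get for projective $P$
$$(\operatorname{ch}P)(y_a)=\sum_{\lambda\in\mathcal P_a}s_\lambda(y_a)\dim\operatorname{Hom}(P,L_a^\lambda)\ge0.\tag{2}$$

**Lemma 1.1.** *The $e$-cores in $\mathcal P_a$ are the partitions with at most $a$ rows and at most $e-a$ columns. For these, $s_\lambda(y_a)=s_{\lambda'}(y_{e-a})$. The only member of $\mathcal P_a$ of size $e$ that is not a core is $\eta=(e-a+1,1^{a-1})$. It satisfies $s_\eta(y_a)=1$ and $L_a^\eta\cong D_a$.*

*Proof.* For $\lambda\in\mathcal P_a$ the $a$ numbers $\lambda_i+a-i$ have distinct residues modulo $e$. So $\lambda$ is a core exactly when they are all less than $e$. By (1), $s_{(j)}(y_a)=s_{(1^j)}(y_{e-a})$ for $j<e$, and the Jacobi–Trudi formulas give the asserted equality.

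A non-core of size $e$ is a hook, and $\eta$ is the only such hook in $\mathcal P_a$. We have $s_\eta(y_a)=s_{(e-a)}(y_a)=1$. The only predecessor of $\eta$ in $\mathcal P_a$ is $(e-a,1^{a-1})$, so (C) identifies $L_a^\eta$. ∎

For a simple module $N$ over a parabolic subalgebra, let $\langle N,M\rangle$ be the multiplicity of its projective cover $P(N)$ as a summand of $M$. Extend this additively to semisimple $N$. Since $P(N)$ is also the injective hull of $N$, the number $\langle N,M\rangle$ is the dimension of the space of maps $N\to M$ that factor through a projective module. Adjunction therefore gives
$$\langle N,\operatorname{Ind}Z\rangle=\langle\operatorname{Res}N,Z\rangle\tag{3}$$
whenever $N$ and $\operatorname{Res}N$ are semisimple.

For simple $N$, choose a primitive idempotent $\epsilon$ generating $P(N)$, and a nonzero element $z_N=\epsilon z_N\epsilon$ of the socle of the algebra. An indecomposable module not killed by $z_N$ contains $P(N)$, and so equals it. Thus
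$$\langle N,M\rangle=\dim z_NM.\tag{4}$$

## 2. Projective summands of the tensor powers

**Proposition 2.1.** *Let $M_n$, $n\ge1$, be $\mathcal H_n$-modules with $\dim M_n\le d^n$ for some $d$. Suppose that for $r\le n$ the restriction of $M_n$ to $\mathcal H_r$ is a direct sum of copies of $M_r$. Then only finitely many $M_n$ have a nonzero projective summand.*

*Proof.* Suppose that infinitely many $M_n$ have a nonzero projective summand $P_n$, and write $\operatorname{ch}P_n=\sum m_\lambda s_\lambda$. By the hook formula we can fix $N$ with $f^{(N^N)}>d^{N^2}$.

If $m_\lambda>0$, then $\lambda$ does not contain the square $(N^N)$. Otherwise the restriction of $P_n$ to $\mathcal H_{N^2}$ would have an indecomposable summand of dimension at least $f^{(N^N)}$, and this would be a summand of $M_{N^2}$.

Give the point
$$(\lambda_1/n,\dots,\lambda_N/n;\ \lambda_1'/n,\dots,\lambda_N'/n)$$
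the mass $m_\lambda f^\lambda/\dim P_n$. Along a subsequence these probability measures converge weakly to a measure $\mathbf m$. It is supported on the points $\omega=(\alpha;\beta)$ with nonnegative coordinates of sum 1. Specialize symmetric functions at $\omega$ by
$$p_j(\omega)=\sum\alpha_i^j+(-1)^{j-1}\sum\beta_i^j.$$
The theorem of Vershik and Kerov [22] says that $f^{\lambda/\nu}/f^\lambda\to s_\nu(\omega)$ when $|\lambda|\to\infty$ and the normalized rows and columns of $\lambda$ tend to $\omega$. By compactness the approximation is uniform for our partitions. So the character of the restriction of $P_n$ to $\mathcal H_r$, divided by $\dim P_n$, tends to
$$\phi_r=\sum_{\nu\vdash r}\Bigl(\int s_\nu(\omega)\,d\mathbf m\Bigr)s_\nu
=\sum_{\rho\vdash r}z_\rho^{-1}\Bigl(\int p_\rho(\omega)\,d\mathbf m\Bigr)p_\rho,$$
where $z_\rho$ is the order of the centralizer of a permutation of type $\rho$.

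By (B) the coefficient of $p_j^2$ vanishes when $e\mid j$. Hence $p_j(\omega)=0$ on the support of $\mathbf m$ for such $j$. Taking all multiples $j$ of $2e$, we find that $\alpha=\beta$ there. The Cauchy formula now gives
$$G(t):=\sum_r\phi_r(y_2)\,t^r=\int\prod_{i=1}^N\frac{(1+\alpha_i\zeta t)(1+\alpha_i\zeta^{-1}t)}{(1-\alpha_i\zeta t)(1-\alpha_i\zeta^{-1}t)}\,d\mathbf m .$$
The integral is holomorphic near the positive real axis and bounded on that axis. By (2) its Taylor coefficients are nonnegative. Pringsheim's theorem shows that the series converges everywhere, and boundedness then makes it constant. But the coefficient of $t$ is $2\cos(\pi/e)\ne0$. ∎

## 3. A Hopf algebra of modules

Let $\mathcal X$ represent the isomorphism classes of nonprojective indecomposable $\mathcal H_e$-modules. Call a module *basic* if it has the form $X_1\circ\cdots\circ X_k\circ\mathcal H_r$ with $X_i\in\mathcal X$. Let $\mathcal C_n$ consist of the summands of finite direct sums of basic $\mathcal H_n$-modules. Let $\mathcal G_n$ be the complex vector space with a basis formed by the classes $[Z]$ of indecomposables in $\mathcal C_n$, and put $[M\oplus N]=[M]+[N]$.

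The product $\circ$ makes $\mathcal G=\bigoplus\mathcal G_n$ a commutative algebra. Proper parabolic subalgebras of $\mathcal H_e$ are semisimple. So, by the Mackey formula, a member of $\mathcal C_n$ restricts on $\mathcal H_{(i,n-i)}$ to a direct sum of outer products of members of $\mathcal C_i$ and $\mathcal C_{n-i}$. This defines a multiplicative coproduct $\Delta$. Thus $\mathcal G$ is a connected graded Hopf algebra containing $K$. We write $\equiv$ for congruence modulo the square $\mathcal G_+^2$ of its augmentation ideal.

A sequence $g=(g_n)$ with $g_n\in\mathcal G_n$ is *grouplike* if $g_0=1$ and $\Delta g_n=\sum g_i\otimes g_{n-i}$. Such sequences multiply as power series, and $(gg')_n\equiv g_n+g_n'$ for $n>0$. A grouplike sequence is determined by its terms modulo $\mathcal G_+^2$. Indeed, the first nonzero difference of two grouplike sequences is primitive, and by the Milnor–Moore theorem $\mathcal G_+^2$ contains no nonzero primitive element.

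By (A), the modules $V^{\otimes n}$ and $L_a^\lambda$ lie in $\mathcal C_n$. The sequences $v$ and $\ell_a$ with terms
$$v_n=[V^{\otimes n}],\qquad \ell_{a,n}=\sum_{\lambda\in\mathcal P_a,\ |\lambda|=n}s_\lambda(y_a)[L_a^\lambda]$$
are grouplike. For $\ell_a$ this follows from the multiplicativity of $\operatorname{tr}_a$ and the semisimplicity of the restrictions.

For indecomposable $Z$, let $\operatorname{Mult}(Z,M)$ be the quotient of $\operatorname{Hom}(Z,M)$ by the maps that are not split injections. Its dimension is the multiplicity of $Z$ as a summand of $M$. For $X\in\mathcal X$ and an $\mathcal H_{ek}$-module $M$, restrict to $\mathcal H_{(e^k)}$ and put
$$B_X(M)=\operatorname{Mult}(X^{\boxtimes k},M).$$
Let $b_i\in\mathcal H_{ek}$ be the standard basis element that interchanges the $i$th and $(i+1)$st blocks of $e$ consecutive points, preserving the order within each. It acts on maps $\varphi:X^{\boxtimes k}\to M$ by $b_i*\varphi=b_i\,\varphi\,\mathrm{flip}_i$.

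**Lemma 3.1.** *These operators define an action of $\mathfrak S_k$ on $B_X(M)$. If $M$ and $N$ have degrees divisible by $e$, then $B_X(M\circ N)$ is induced from $B_X(M)\otimes B_X(N)$. If only the sum of their degrees is divisible by $e$, then $B_X(M\circ N)=0$.*

*Proof.* The braid relations are clear, so for the first assertion it suffices to treat $b_1^2$. In the centralizer of $\mathcal H_e$ in $\mathcal H_{2e}$, consider the elements whose action on every module factors, as an $\mathcal H_e$-map, through a projective module. They form an ideal $\mathcal J$.

The element
$$J_{e+1}-1=J_{e+1}-q^e=(q-1)\sum_{i=1}^eq^{i-1}T_{(i,e+1)}$$
centralizes $\mathcal H_e$ and lies in the bimodule $\mathcal H_eT_e\mathcal H_e\cong\mathcal H_e\otimes_{\mathcal H_{e-1}}\mathcal H_e$. Its action therefore factors through a module induced from the semisimple algebra $\mathcal H_{e-1}$. So $J_{e+1}-1\in\mathcal J$.

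Let primes denote the elements of the second copy of $\mathcal H_e$ in $\mathcal H_{2e}$. The recursion $J_{i+1}=T_iJ_iT_i$ gives $J_{e+j}-J_j'\in\mathcal J$, whence $\Theta_{2e}-\Theta_e\Theta_e'\in\mathcal J$. Since $\Theta_{2e}=b_1^2\Theta_e\Theta_e'$, we get $b_1^2-1\in\mathcal J$. As $X$ is not projective, $(b_1^2-1)\varphi$ is never a split injection. Thus $b_1^2=1$ on $B_X(M)$.

Now take the Mackey decomposition of $M\circ N$ over $\mathcal H_{(e^k)}$. A component induced from a proper parabolic subalgebra is projective over one of the factors $\mathcal H_e$, and contributes nothing to $B_X$. The other components exist only when both degrees are divisible by $e$. They are the translates of $M\boxtimes N$ by the products of the $b_i$ that shuffle the blocks. This proves the remaining assertions. ∎

Let $\theta_X(M)$ be the trace of a $k$-cycle on $B_X(M)$. By Lemma 3.1, $\theta_X$ is a linear functional on $\mathcal G_{ek}$ that vanishes on $\mathcal G_+^2$.

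For $M\in\mathcal C_n$ and $f\in\operatorname{End}M$, with generalized eigenspaces $M_z$, put
$$[M,f]=\sum_{z\in\mathbb C}z\,[M_z]=\sum_Z\operatorname{Tr}\bigl(f\mid\operatorname{Mult}(Z,M)\bigr)[Z].$$
This expression is linear in $f$ and vanishes for nilpotent $f$. It satisfies $[M,gh]=[N,hg]$ and $[M\circ N,f\circ g]=[M,f][N,g]$. If a functional on $\mathcal G_n$ is the dimension of an additive linear functor, its value at $[M,f]$ is the trace of the map induced by $f$.

For $w\in\mathfrak S_k$, let $b_w$ be the product of the $b_i$ along a reduced expression. Right multiplication by $b_w$, combined with the permutation of tensor factors, gives a natural isomorphism $f_w$ between two orderings of a product $X_1\circ\cdots\circ X_k$ of $\mathcal H_e$-modules. Let $\sigma=f_w$ for $w=(1\,2\,\ldots\,k)$. For any $\mathcal H_e$-module $X$ put
$$\tau_k(X)=[X^{\circ k},\sigma].$$
Since $\sigma$ permutes the factors cyclically, $\tau_k(X\oplus Y)=\tau_k(X)+\tau_k(Y)$.

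**Lemma 3.2.** *Let $x\in\mathcal G_n$ with $n>0$. If $e\nmid n$, then $x$ is congruent to a multiple of $p_n$. If $n=ek$, then*
$$x\equiv\frac1k\sum_{X\in\mathcal X}\theta_X(x)\,\tau_k(X).$$

*Proof.* By Lemma 3.1, $B_X(X^{\circ k})$ is the regular representation of $\mathfrak S_k$, and $f_w$ acts on it as right multiplication by $w$. Also $B_Y(X^{\circ k})=0$ for $Y\ne X$ in $\mathcal X$. Hence $\theta_Y(\tau_k(X))=k\,\delta_{XY}$.

Put $U=(\mathcal G_+^2)_n+K_n$. In view of (B), it remains to show that $U$, together with the $\tau_{n/e}(X)$ when $e\mid n$, spans $\mathcal G_n$. Every basis element is $[M,f]$ for a basic $M=X_1\circ\cdots\circ X_k\circ\mathcal H_r$ and an idempotent $f$. We show by induction on $k$, for arbitrary $f$, that $[M,f]\in U$ if $r>0$, and that $[M,f]\in U+\sum\mathbb C\tau_k(X)$ if $r=0$.

The case $k=0$ is clear. Let $k>0$, and arrange that equal $X_i$ are adjacent. The module $M$ is induced from $Z=X_1\boxtimes\cdots\boxtimes X_k$ over $\mathcal H_\kappa$, where $\kappa=(e^k,1^r)$. Its Mackey components $M(d)$ give
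$$\operatorname{End}M=\bigoplus_d\operatorname{Hom}_{\mathcal H_\kappa}(Z,M(d)).$$
We may assume that $f$ belongs to one summand.

Suppose that $d$ does not normalize $\mathfrak S_\kappa$. Then $f$ factors through the module induced from $M(d)$. That module is a direct sum of summands of basic modules with fewer than $k$ factors from $\mathcal X$. So $[M,f]\in U$ by induction.

Suppose that $d$ normalizes $\mathfrak S_\kappa$. It then permutes the $k$ blocks among themselves and the last $r$ points among themselves. If $r>0$, then $f$ is a sum of maps $f'\circ f''$, and $[M,f]\in\mathcal G_+^2$.

If $r=0$, then $f$ is a sum of maps $f_w(g_1\circ\cdots\circ g_k)$, where the $g_i$ are homomorphisms between the factors. Such a map is nilpotent if some $g_i$ is not invertible. Indeed, by naturality one of its powers is the product of an automorphism and a commuting map $g_1'\circ\cdots\circ g_k'$ in which some $g_i'$ is nilpotent. An endomorphism of $X_i$ is a scalar plus a nilpotent. We are therefore left with the maps $f_w$ for which $w$ permutes only equal factors. These give elements of $\mathcal G_+^2$ unless $M=X^{\circ k}$.

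In this last case $f\mapsto B_X(f)$ maps $\operatorname{End}M$ onto $(\mathbb C\mathfrak S_k)^{\rm op}$. The kernel is spanned by the two kinds of maps already discarded. Hence $f\mapsto[M,f]+U$ descends to a trace on the group algebra. Every conjugacy class except that of the $k$-cycles meets a proper Young subgroup, and so contributes an element of $\mathcal G_+^2$. The $k$-cycles contribute $\tau_k(X)$. ∎

**Lemma 3.3.** *We have $\theta_X(\ell_{a,ek})=0$ for $X\ne D_a$, and $\theta_{D_a}(\ell_{a,ek})=(-1)^{(a-1)(k-1)}$.*

*Proof.* The first assertion follows from Lemma 1.1 and the grouplike property. For the second, let $\epsilon\in\mathcal H_e$ be a primitive idempotent with $\epsilon D_a\ne0$. By semisimplicity of the restrictions, $B_{D_a}(L_a^\lambda)\cong\epsilon^{\otimes k}L_a^\lambda$, compatibly with the $b_i$. The required number is therefore
$$u_k=\operatorname{tr}_a(\epsilon^{\otimes k}b_1\cdots b_{k-1}),$$
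and $u_1=1$ by Lemma 1.1.

By (D) and Markov's theorem, the trace of a braid, divided by $\zeta^{a+1}$ raised to its exponent sum, depends only on its closure. Let $x$ be a braid on $e(k-1)$ strands, and let $\Theta$ be the full twist of its last $e$ strands. The closures of $xb_{k-1}$ and $x\Theta$ are isotopic, because a curl in a band is a full twist. Their exponent sums differ by $e^2-e(e-1)=e$. Thus
$$\operatorname{tr}_a(xb_{k-1})=(-1)^{a+1}\operatorname{tr}_a(x\Theta)\qquad(x\in\mathcal H_{e(k-1)}).$$
In $u_k$ the last factor $\epsilon$ can be moved through $b_{k-1}$ and absorbed by the preceding one, using cyclicity of the trace. Since $\Theta_e$ acts as the identity on $D_a$, we obtain $u_k=(-1)^{a+1}u_{k-1}$. ∎

## 4. An identity for projective multiplicities

For $0<m<e$ define
$$\chi_m(M)=\sum_{\lambda\in\mathcal P_m}s_\lambda(y_m)\,\langle L_m^\lambda,M\rangle\ \ge0 .$$
Formula (3) and the grouplike property of $\ell_m$ show that $\chi_m:\mathcal G\to\mathbb C$ is an algebra homomorphism. Let $\chi_0=\chi_e$ be the counit. For grouplike $g$ write $\chi_m(g;t)=\sum\chi_m(g_n)t^n$.

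Let $\xi_m$ be the logarithm of $\chi_m$ with respect to convolution. It vanishes on $\mathcal G_+^2$, and
$$\sum_n\xi_m(g_n)t^n=\log\chi_m(g;t).$$
On $\mathcal G_n$ put
$$\Phi_m=(\zeta^n+\zeta^{-n})\,\xi_m-\xi_{m-1}-\xi_{m+1}.$$

We abbreviate $[j]=p_n(y_j)$, with $n$ understood. These numbers satisfy $(\zeta^n+\zeta^{-n})[j]=[j-1]+[j+1]$.

**Lemma 4.1.** *If $e\nmid n$, then $\xi_m(p_n)=[m]$ and $\Phi_m(p_n)=0$. Moreover,*
$$\chi_m(\ell_a;t)=\chi_a(\ell_m;t)=\prod_{z\in y_m}\Pi_{e-a}(zt)\quad(m\le a),$$
*and for all $0<m,a<e$,*
$$\sum_n\Phi_m(\ell_{a,n})\,t^n=\delta_{ma}\log(1+t^e).$$

*Proof.* By (2), $\chi_m$ restricts on $K$ to evaluation at $y_m$. The element $p_n$ is primitive, and $[0]=[e]=0$ when $e\nmid n$. This gives the first assertion.

The terms of $\ell_a$ involve only simple modules, so only the simple projective ones contribute to $\chi_m(\ell_a;t)$. By Lemma 1.1, for $m\le a$ both series equal $\sum s_\lambda(y_m)s_{\lambda'}(y_{e-a})t^{|\lambda|}$, summed over the $m\times(e-a)$ rectangle. The dual Cauchy formula gives the product.

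Consequently, for $0\le m\le e$ and all $n>0$,
$$\xi_m(\ell_{a,n})=\frac{(-1)^{n-1}}n\,[\min(m,a)]\,[e-\max(m,a)].$$
The recurrence gives $\Phi_m(\ell_{a,n})=0$ for $m\ne a$. For $m=a$ it leaves the factor
$$[a+1][e-a]-[a][e-a-1]=[e].$$
The generating series is then $\log\Pi_e(t)=\log(1+t^e)$. ∎

The next lemma lets us pass from simple modules to arbitrary members of $\mathcal X$. Write $[X:D_a]$ for a composition multiplicity.

**Lemma 4.2.** *For $X\in\mathcal X$ we have $\xi_m(\tau_k(X))=\sum_a[X:D_a]\,\xi_m(\tau_k(D_a))$.*

*Proof.* Let $X'$ be the direct sum of the composition factors of $X$. By additivity of $\tau_k$, it suffices to show that each convolution power $\chi_m^j$ takes the same value at $\tau_k(X)$ and $\tau_k(X')$.

By (4),
$$\chi_m^j(M)=\sum_Nc_N\dim z_NM.$$
Here $N$ runs through outer products of $j$ modules $L_m^\lambda$, each regarded as a simple module over a parabolic subalgebra, and all $c_N$ are positive.

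The modules $X$ and $X'$ have isomorphic restrictions to every proper parabolic subalgebra, and neither has a projective summand. Hence $\chi_m^j(X)=\chi_m^j(X')$. Since $\chi_m^j$ is an algebra homomorphism, it takes the same value at $M=X^{\circ k}$ and $M'=X'^{\circ k}$.

A composition series of $X$ induces a $\sigma$-stable filtration of $M$ with $\operatorname{gr}M=M'$. For each $N$ we have $z_NM'\subset\operatorname{gr}(z_NM)$. The weighted sums of the dimensions agree, so all these inclusions are equalities. Thus $\sigma$ has the same trace on $z_NM$ and $z_NM'$, which proves the claim. ∎

**Proposition 4.3.** *The functional $\Phi_m$ vanishes on $\mathcal G_n$ when $e\nmid n$. On $\mathcal G_{ek}$,*
$$\Phi_m=\frac{(-1)^{m(k-1)}}k\sum_{X\in\mathcal X}[X:D_m]\,\theta_X .$$

*Proof.* The first assertion follows from Lemmas 3.2 and 4.1. Lemmas 3.2 and 3.3 give
$$k\,\ell_{a,ek}\equiv(-1)^{(a-1)(k-1)}\tau_k(D_a).$$
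So Lemma 4.1 yields $\Phi_m(\tau_k(D_a))=\delta_{ma}(-1)^{m(k-1)}$. Now apply Lemmas 4.2 and 3.2. ∎

## 5. The modules $V^{\otimes n}$

Let $R$ be a Hecke symmetry with parameter $q$, and put $F_m(t)=\chi_m(v;t)$. By Proposition 2.1 each $F_m$ is a *polynomial*. Its coefficients are nonnegative and its constant term is 1, so it has no zero on $[0,\infty)$.

For $X\in\mathcal X$ put $W_X=\operatorname{Mult}(X,V^{\otimes e})$. Then $B_X(V^{\otimes ek})=W_X^{\otimes k}$. By Lemma 3.1, $\mathfrak S_k$ acts on this space through an involutive solution of the braid equation on $W_X$.

Put $w_k(X)=\theta_X(v_{ek})$. The trace of a permutation on $W_X^{\otimes k}$ is the product of the $w_j(X)$ over its cycle lengths $j$. The specialization $p_k\mapsto w_k(X)$ therefore sends $s_\lambda$ to the multiplicity of the corresponding irreducible representation. In particular it is nonnegative on all skew Schur functions. Hence the series
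$$H_X^{\pm}(u)=\exp\sum_{k\ge1}(\pm1)^{k-1}w_k(X)\,u^k/k$$
have totally positive sequences of coefficients. Both begin with $1+(\dim W_X)u$, and $H_X^+(u)H_X^-(-u)=1$.

Applying Proposition 4.3 to $v$, we obtain for $0<m<e$
$$\frac{F_m(\zeta t)\,F_m(\zeta^{-1}t)}{F_{m-1}(t)\,F_{m+1}(t)}=\prod_{X\in\mathcal X}H_X^{\pm}(t^e)^{[X:D_m]},\tag{5}$$
with the sign $+$ for even $m$ and $-$ for odd $m$. Only finitely many factors differ from 1.

**Proposition 5.1.** *The module $V^{\otimes e}$ is a direct sum of projective modules and simple modules. There are finite multisets $C_1,\dots,C_{e-1}$ of positive real numbers such that*
$$w_k(D_a)=(-1)^{(a-1)(k-1)}\sum_{c\in C_a}c^{ek}\qquad(k\ge1).$$

*Proof.* The left side of (5) is a rational function with no pole on $[0,\infty)$. The right side has nonnegative coefficients. By Pringsheim's theorem both sides are polynomials. Each factor on the right is dominated coefficientwise by the product, so it is a polynomial too.

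If $X\in\mathcal X$ is not simple, then by (C) it has composition factors $D_m$ and $D_{m+1}$ for some $m$. Then both $H_X^+$ and $H_X^-$ are polynomials. The relation $H_X^+(u)H_X^-(-u)=1$ makes them constant, and $W_X=0$.

For $X=D_a$, the polynomial occurring in (5) with $m=a$ has a totally positive sequence of coefficients. By the theorem of Aissen, Schoenberg and Whitney [1], its zeros are real and negative. Write it as $\prod_{c\in C_a}(1+c^eu)$ with $c>0$, and take logarithms. ∎

Let $\ell_a(c)$ denote the grouplike sequence $(c^n\ell_{a,n})$.

**Theorem 5.2.** *For every Hecke symmetry with parameter $q$,*
$$\sum_n[V^{\otimes n}]=\prod_{a=1}^{e-1}\ \prod_{c\in C_a}\ell_a(c).$$
*In particular, the multisets $C_a$ determine all the modules $V^{\otimes n}$ up to isomorphism.*

*Proof.* Denote the right side by $g$. By Proposition 5.1 and Lemmas 3.2 and 3.3, $v_n\equiv g_n$ when $e\mid n$. For other $n$ we have $v_n-g_n\equiv\gamma_np_n$ with scalars $\gamma_n$. It suffices to prove that all $\gamma_n$ vanish.

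By Lemma 4.1, for $0\le m\le e$,
$$G_m(t):=\frac{F_m(t)}{\chi_m(g;t)}=\exp\sum_{e\nmid n}\gamma_n\,p_n(y_m)\,t^n=\prod_{z\in y_m}G_1(zt).$$
The denominator is a polynomial with nonnegative coefficients. So $G_m$ is a real rational function with no zero or pole on $[0,\infty)$.

Let $\nu(z)$ be the order of $G_1$ at $z$, and let $r>0$. We have $\nu(r)=0$ and $\nu(\bar z)=\nu(z)$. The equalities
$$G_m(t)/G_{m-2}(t)=G_1(\zeta^{m-1}t)\,G_1(\zeta^{1-m}t)\qquad(2\le m\le e)$$
give $\nu(\zeta^jr)=0$ for $|j|<e$. Since $G_e=1$, the sum of $\nu$ over each orbit of multiplication by $q$ is zero. Thus $\nu(-r)=0$ as well.

All zeros of $\chi_1(g;t)=\prod_a\prod_c\Pi_{e-a}(ct)$ lie on the rays $\zeta^j\mathbb R_{>0}$. So $\nu\ge0$ off these rays, and the orbit sums force $\nu=0$ there too. Hence $G_1=1$, and all $\gamma_n$ are zero. ∎

**Corollary 5.3.** *Write $\mathbb S=\mathbb S(V,R)$ and $\Lambda=\Lambda(V,R)$, and denote quadratic duals by $!$. Then*
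$$h_{\mathbb S}(t)=h_{\Lambda^!}(t)=\prod_{c\in C_1}\frac1{1-ct}\ \prod_{a=2}^{e-1}\prod_{c\in C_a}\Pi_{e-a}(ct),$$
$$h_{\Lambda}(t)=h_{\mathbb S^!}(t)=\prod_{c\in C_{e-1}}\frac1{1-ct}\ \prod_{a=1}^{e-2}\prod_{c\in C_a}\Pi_a(ct).$$
*Consequently*
$$h_{\mathbb S}(t)\,h_\Lambda(-t)=\prod_{a=2}^{e-2}\prod_{c\in C_a}\bigl(1+(-1)^ac^et^e\bigr).\tag{6}$$

*Proof.* The spaces $\mathbb S_n$ and $(\Lambda_n^!)^*$ are the largest quotient and the largest submodule of $V^{\otimes n}$ on which $\mathcal H_n$ acts trivially. Likewise $\Lambda_n$ and $(\mathbb S_n^!)^*$ correspond to the alternating representation. By Frobenius reciprocity each of these four dimensions defines an algebra homomorphism on $\mathcal G$. So it suffices to evaluate them on $\ell_a$, where submodules and quotients give the same result.

Every term of $\ell_1$ is the trivial module, which gives $(1-t)^{-1}$. Let $a\ge2$. For $n<e$ the coefficient of the trivial module in $\ell_{a,n}$ is $s_{(n)}(y_a)$. By (1) this is the coefficient of $t^n$ in $\Pi_{e-a}(t)$. It vanishes for $n=e-1$, so by restriction the trivial module occurs in no higher degree.

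The alternating case is similar: every term of $\ell_{e-1}$ is the alternating module, and for $a\le e-2$ the numbers $s_{(1^n)}(y_a)$ give $\Pi_a(t)$. Formula (6) follows from (1). ∎

## 6. The source condition and Koszulness

Now let $\Bbbk$ be any field of characteristic 0. A finite number of Hecke symmetries are defined over a finitely generated subfield containing $q$. If $q$ has finite order $e$, that subfield embeds in $\mathbb C$ with $q\mapsto\exp(2\pi i/e)$. Field extensions do not affect the source conditions, Koszulness or Hilbert series. So we may use the preceding sections.

We also record a consequence of (A):

$(*)$ *If $V^{\otimes e}$ is a direct sum of projective and 1-dimensional modules, then $R$ satisfies the 1-dimensional source condition. If those 1-dimensional modules are trivial, then $R$ satisfies the trivial source condition.*

Indeed, for $n=ek+r$ with $0\le r<e$, the module $V^{\otimes n}$ is a summand of $(V^{\otimes e})^{\circ k}\circ V^{\circ r}$.

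**Theorem 6.1.** *If $q$ is not a primitive 4th or 6th root of unity, then every Hecke symmetry with parameter $q$ satisfies the 1-dimensional source condition.*

*Proof.* If $q=1$ or $q$ has infinite order, all $\mathcal H_n$ are semisimple and the trivial source condition holds. If $q=-1$, every $\mathcal H_2$-module is a sum of free and trivial modules. The trivial source condition then holds by $(*)$.

Let $q$ have order $e\ge3$. By Proposition 5.1 and $(*)$, it suffices to show that $C_a$ is empty for $2\le a\le e-2$. There is nothing to prove for $e=3$, so assume $e\notin\{3,4,6\}$.

The coefficients of $F_1$ are the multiplicities of the projective covers of the trivial modules. Thus $F_1\in\mathbb Z[t]$. By Theorem 5.2 and Lemma 4.1,
$$F_1(t)=\prod_a\prod_{c\in C_a}\Pi_{e-a}(ct)=\prod_z(1+zt)^{\nu(z)},$$
where $\nu$ is the sum of the indicator functions of the sets $c\,y_{e-a}$. The function $\nu$ is supported on algebraic numbers and is invariant under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

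Call $\{z,qz,\dots,q^{b-1}z\}$ an *arc* of length $b$. Each $c\,y_b$ is such an arc. If two of the arcs $c\,y_b$ lie in the same orbit $O$ of multiplication by $q$, they have the same $c$ and lengths of the same parity. So one contains the other. It follows that the nonempty level sets
$$\{z\in O\mid\nu(z)\ge j\},\qquad j\ge1,$$
are exactly the arcs $c\,y_{e-a}$ with $c\in C_a$. Galois automorphisms permute these level sets.

Suppose that one of them, $I$, has length $b$ with $2\le b\le e-2$. Our assumption on $e$ provides an integer $r$ prime to $e$ with $2\le r\le e-2$. Choose a Galois automorphism sending $q^r$ to $q$. The image of $I$ is an arc of length $b$, so exactly one of its points leaves it under multiplication by $q$. Hence exactly one point of $I$ leaves $I$ under multiplication by $q^r$. But the number of such points is $\min(b,e-b,r,e-r)\ge2$, a contradiction. ∎

The description of the level sets is valid for every $e\ge3$. Applied to the formula for $h_{\mathbb S}$ in Corollary 5.3, it shows that this series determines all the $C_a$. So in characteristic 0 and for $e\ge3$, the Hilbert series of $\mathbb S(V,R)$ determines the modules $V^{\otimes n}$ up to isomorphism. This point was left open in [19].

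**Proof of Corollary 6.2.** Koszulness and the relations between Hilbert series follow from Theorem 6.1 and [18, Th. 3.1, 6.2].

By [18, Th. 6.6], the assertions about $E(R',R)$ and $A(R',R)$ hold when both symmetries satisfy the trivial source condition. This covers $q=-1$ and the semisimple case. Let $e\ge3$, and denote the multisets belonging to $R'$ by $C_a'$. Each of $C_1\cup C_{e-1}$ and $C_1'\cup C_{e-1}'$ is nonempty.

Put $\widetilde R=q-1-R$. Passing from $R$ to $\widetilde R$ interchanges the trivial and alternating representations. By [18, Lemmas 6.1, 6.3], $E_j(R',R)^*$ is the space of homomorphisms from $V^{\otimes j}$, with the action given by $\widetilde R$, to $V'^{\otimes j}$.

If $C_{e-1}$ and $C_1'$ were both nonempty, Corollary 5.3 would give, for every $j$, a nonzero homomorphism factoring through the trivial module. This contradicts $E_{n+1}(R',R)=0$. Similarly $C_1$ and $C_{e-1}'$ are not both nonempty. Therefore
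$$C_{e-1}=C_{e-1}'=\varnothing\qquad\text{or}\qquad C_1=C_1'=\varnothing.$$
In the first case $(*)$ gives the trivial source condition for $R$ and $R'$. In the second it does so for $\widetilde R$ and $\widetilde{R'}$, which define the same algebras $A(R',R)$ and $E(R',R)$.

The assertion about $\Lambda(V,R)$ and $\mathbb S(V,R)$ is the case $\dim V'=1$, $R'=q$. ∎

**Proof of Theorem 6.3.** The 1-dimensional source condition implies that both algebras are Koszul [18, Th. 3.1]. A Koszul algebra $A$ satisfies $h_A(t)h_{A^!}(-t)=1$. By Corollary 5.3, Koszulness of either algebra therefore implies $h_{\mathbb S}(t)h_\Lambda(-t)=1$. By (6), this relation forces $C_a=\varnothing$ for $2\le a\le e-2$. The source condition then follows from Proposition 5.1 and $(*)$. ∎

## 7. Examples

**Example 7.1.** Let $\operatorname{char}\Bbbk=0$, and let $q$ have order $2d$ with $d\in\{2,3\}$. We use the Gaussian solutions of Goldschmidt and Jones [7]; see also [13, 17].

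Take $\dim V=d$ and operators $A,B$ on $V$ with $A^d=B^d=1$ and $BA=q^2AB$. Put
$$U=A\otimes B,\qquad P=\frac1d\sum_{j=0}^{d-1}U^j,\qquad R=q-(1+q)P.$$
The idempotent $P$ has rank $d$. On $V^{\otimes3}$ we have $U_1U_2=q^2U_2U_1$, whence $P_1P_2P_1=P_1/d$ and $P_2P_1P_2=P_2/d$. Since $q/(1+q)^2=1/d$, the operator $R$ is a Hecke symmetry.

These relations also show that $V^{\otimes3}$ has no alternating submodule or quotient. Thus $\Lambda(V,R)$ and $\mathbb S(V,R)^!$ both have Hilbert series $1+dt+dt^2$. The series $(1-dt+dt^2)^{-1}$ has a negative coefficient, in degree 4 for $d=2$ and in degree 6 for $d=3$. So neither $\Lambda(V,R)$ nor $\mathbb S(V,R)$ is Koszul.

Finally, recall that $R$ is *closed* if the map
$$V^*\otimes V\to V\otimes V^*,\qquad f\otimes u\mapsto\sum_j(f\otimes1)R(u\otimes x_j)\otimes x_j^*,$$
is bijective, where $(x_j)$ and $(x_j^*)$ are dual bases.

**Theorem 7.2.** *Let $\operatorname{char}\Bbbk=p>0$, and let $V$ have basis $x,y$. The formulas*
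$$R(xx)=-xx+yy,\quad R(xy)=yx,\quad R(yx)=-xy-2yx,\quad R(yy)=-yy$$
*define a closed Hecke symmetry with $q=-1$ that violates the 1-dimensional source condition.*

*Proof.* The operator belongs to a known family of 2-dimensional solutions [11], and the braid equation is easily checked. Both of its sides act as follows:
$$\begin{aligned}xxx&\mapsto-xxx+xyy+yxy+3yyx, & xxy&\mapsto-yxx+yyy,\\ yxx&\mapsto-xxy-2xyx-2yxx+3yyy, & xyx&\mapsto xyx+2yxx-yyy.\end{aligned}$$
On the other monomials the term $yy$ in $R(xx)$ plays no role, and without it $R$ is the standard symmetry of $GL(1|1)$.

The map in the definition of closedness sends $x^*\otimes x$, $x^*\otimes y$, $y^*\otimes x$, $y^*\otimes y$ respectively to
$$-x\otimes x^*,\qquad -y\otimes x^*,\qquad y\otimes x^*+x\otimes y^*,\qquad -2x\otimes x^*-y\otimes y^*.$$
So $R$ is closed. The operator $R+1$ has square zero and rank 2. Hence $V^{\otimes n}$ is free over each subalgebra $\Bbbk[T_i]$.

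Suppose that the source condition holds. Let $N$ be an indecomposable summand of $V^{\otimes n}$. Then $N$ is the image of an idempotent endomorphism $\varphi$ of a module $M=\mathcal H_n\otimes_{\mathcal H_\mu}\Bbbk$. Let $c$ be the canonical generator of $M$. For each generator $T_i$ of $\mathcal H_\mu$, the vector $\varphi(c)$ is killed by $T_i+1$. By freeness it lies in $(T_i+1)N$. According to [18, Lemma 1.7], this implies that $\varphi$ factors through a free module. So $N$ is projective, and hence every $V^{\otimes n}$ is projective.

Projectivity descends to $\mathbb F_p$, over which $R$ is defined. Let $\tilde q$ be a primitive $2p$th root of unity, and put $O=\mathbb Z_p[\tilde q]$. This is a complete discrete valuation ring with residue field $\mathbb F_p$, and $\tilde q$ reduces to $-1$. Projective modules lift, uniquely up to isomorphism, to the Hecke algebras over $O$ with parameter $\tilde q$. By uniqueness, the lift of $V^{\otimes n}$ restricts on $\mathcal H_r$ to a direct sum of copies of the lift of $V^{\otimes r}$.

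Embed $O$ in $\mathbb C$ with $\tilde q\mapsto\exp(\pi i/p)$. We obtain nonzero projective modules of dimension $2^n$ for all $n$, satisfying the hypotheses of Proposition 2.1 with $e=2p\ge4$. This contradicts that proposition. ∎
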